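\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}

\newcommand{\QSAT}{\textsc{2-Quantified 3-Dnf-Sat}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{One Short Reduction for Popularity in Additively Separable and Fractional Hedonic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partition of the agents of a hedonic game is popular if no other partition defeats it in a majority vote.
Bullinger and Gilboa showed that the existence problem for popular partitions is $\Sigma_2^p$-complete in additively separable hedonic games and in fractional hedonic games with nonnegative valuations.
They use a separate reduction for each class, and both need a long case analysis.
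We derive the two theorems from one short reduction, which simulates a vote on binary issues.
The fractional game arises from the additively separable one by adding a constant to the voters' valuations.
\end{abstract}

\section{Introduction}

In a hedonic game, agents are to be divided into coalitions, and each agent cares only about who is in her own.
One way to choose among partitions is to let the agents vote.
This leads to \emph{popularity}, a notion going back to \citet{Gard75}: a popular partition is one that wins or ties every pairwise vote.
Since majorities can cycle, a game may have no such partition.
\citet{BG25} determined how hard it is to tell whether it has one, both for additively separable hedonic games (ASHGs) and for fractional hedonic games (FHGs).

\begin{theorem}[\citealp{BG25}]\label{thm:ashg}
It is $\Sigma_2^p$-complete to decide whether a given ASHG has a popular partition.
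\end{theorem}

\begin{theorem}[\citealp{BG25}]\label{thm:fhg}
It is $\Sigma_2^p$-complete to decide whether a given FHG has a popular partition.
This remains true if all valuations are required to be nonnegative.
\end{theorem}

The original proofs take more than fifty lemmas, most of which rule out unintended coalitions.
We give a proof of both theorems in which a single inequality does that job.
Our games consist of \emph{voters}, who above all want to stay together, and \emph{issue agents}, who are indifferent among all partitions.
All that remains to be decided is which issue agents join the voters, and the result of such a vote is given by a simple formula.
The whole proof has three lemmas, and the only outside result it uses is the $\Sigma_2^p$-hardness of \QSAT.

\section{Related Work}

ASHGs are due to \citet{BJ02} and FHGs to \citet{ABB19}.
Popularity in ASHGs was studied by \citet{ABS13}.
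For both classes, \citet{BB22} proved that the existence problem is NP-hard and coNP-hard, and they noted that it lies in $\Sigma_2^p$.

The closest work is that of \citet{BG25}.
We keep their source problem.
We also keep an idea from their FHG reduction: a challenger can at best break even on every gadget, so that one extra agent decides the vote.
Their reductions are built around two different games without popular partitions, a five-agent ASHG and a star-shaped FHG.
We use neither these gadgets nor any of their lemmas.

More recently, \citet{Gil26} classified the existence problem for \emph{strongly} popular partitions, which must win every vote strictly, again with one reduction per class.
Two of our devices appear in that work.
It has a main coalition that is held together by large valuations, contains the voters, and encodes a bit string through its other members.
It also exploits that an agent in an FHG is neutral towards anyone whom she values at exactly her current utility, which is the intuition behind our shift of the valuations.

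Finally, our construction draws on the theory of voting over several binary issues.
There, it is classical that bundling issues can create majority cycles \citep{Bern73}.
\citet{BCW25} prove that the existence of an undefeated proposal is coNP-hard to decide, even if all issues have the same weight.
The use of pairs of voters who cancel each other except on chosen comparisons is in the spirit of \citet{McG53}.

\section{Preliminaries}

This section fixes the notation and states the source problem.

\subsection{Classes of Cardinal Hedonic Games}

Let $N$ be a finite set of agents.
Its nonempty subsets are called \emph{coalitions}, and $\pi(i)$ is the coalition containing agent $i$ in a partition $\pi$ of $N$.
Each agent $i$ has a rational \emph{valuation} $v_i(a)$ for every other agent $a$.
Her \emph{utility} for a coalition $S\ni i$ is
\[
\sum_{a\in S\setminus\{i\}}v_i(a)\quad\text{in an ASHG,}
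\qquad\text{and}\qquad
\frac{1}{|S|}\sum_{a\in S\setminus\{i\}}v_i(a)\quad\text{in an FHG.}
\]
She \emph{prefers} $\pi$ to $\pi'$ if her utility for $\pi(i)$ is strictly larger than for $\pi'(i)$.

\subsection{Popular Partitions}

The \emph{popularity margin} $\phi(\pi,\pi')$ is the number of agents who prefer $\pi$ to $\pi'$ minus the number who prefer $\pi'$ to $\pi$.
Thus, $\phi(\pi',\pi)=-\phi(\pi,\pi')$.
A partition $\pi$ is \emph{popular} if $\phi(\pi,\pi')\ge 0$ for all partitions $\pi'$.

\subsection{Complexity Theory}

A popular partition exists if and only if $\exists\pi\,\forall\pi'\colon\phi(\pi,\pi')\ge0$.
Margins can be computed in polynomial time, so both of our problems lie in $\Sigma_2^p$.
For hardness, we reduce from the following problem, which is $\Sigma_2^p$-complete \citep{St77}.
We write truth assignments as $0/1$-vectors, with $1$ for true.

\begin{quote}
\QSAT\\
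\textbf{Input:} Disjoint sets $\XX$ and $\YY$ of $n\ge1$ variables each, and a disjunction $\psi$ of $m$ clauses, each a conjunction of at most three literals over $\XX\cup\YY$.\\
\textbf{Question:} Is there a $\tau_\XX\in\{0,1\}^\XX$ such that $\psi(\tau_\XX,\tau_\YY)$ is true for every $\tau_\YY\in\{0,1\}^\YY$?
\end{quote}

For $z\in\{0,1\}^{\XX\cup\YY}$, we write $z=(z_\XX,z_\YY)$.
The all-zero and all-one vectors are denoted by $\zero$ and $\one$.

\section{Popularity in ASHGs}\label{sec:ashg}

We first construct the game for Theorem~\ref{thm:ashg} and compute its popularity margins.
The two directions of the reduction then take one paragraph each.

\subsection{Setup of the Reduction}\label{sec:ashg-setup}

A small election shows the idea.
An outcome consists of a bit $z$ and a \emph{switch} $\sigma\in\{0,1\}$, and three voters have the utilities
\[
2z-\sigma,\qquad -2z-\sigma,\qquad \sigma.
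\]
If a challenger turns the switch on and leaves $z$ unchanged, then the first two voters object.
If the challenger also flips $z$, then these two disagree, and the third voter makes the challenger win.
So the first two voters veto turning on the switch exactly if the change $\delta$ in $z$ satisfies the equation $\delta=0$.
Any linear equation with integer coefficients can be guarded by a pair of voters in this way.
We therefore begin by expressing a given instance $(\XX,\YY,\psi)$ through equations that a challenger has to avoid.

\paragraph{Equations.}
Let $E$ be a list of the following equations in the unknown $\delta\in\mathbb Z^{\XX\cup\YY}$.
\begin{itemize}
\item For each $x\in\XX$, the \emph{variable equation} $\delta_x=0$.
\item For each clause $c$, the \emph{clause equation}
\[
\sum_{w\colon w\in c}\delta_w-\sum_{w\colon\neg w\in c}\delta_w=t_c,
\]
where $w$ ranges over $\XX\cup\YY$, and $t_c$ is the number of literals of $c$ that are not of the form $\neg y$ with $y\in\YY$.
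\end{itemize}
One copy of each equation suffices here, but we allow repeated entries for use in Section~\ref{sec:fhg}.
We write entry $e\in E$ as $g_e(\delta)=t_e$, and we let $h(\delta)$ be the number of entries of $E$ that $\delta$ satisfies.

\begin{lemma}\label{lem:equations}
Let $\tau_\XX\in\{0,1\}^\XX$, $z=(\one-\tau_\XX,\zero)$, and $z'\in\{0,1\}^{\XX\cup\YY}$.
Then $h(z'-z)=0$ if and only if $z'_\XX=\tau_\XX$ and $\psi(z')$ is false.
\end{lemma}

\begin{proof}
Let $\delta=z'-z$.
All variable equations fail if and only if $z'$ differs from $z$ at every $x\in\XX$, that is, $z'_\XX=\tau_\XX$.
Suppose that this is the case.
Then $\delta_x=2z'_x-1$ for $x\in\XX$, and $\delta_y=z'_y$ for $y\in\YY$.
Hence, a literal contributes to the left-hand side of a clause equation as follows.
\[
\begin{array}{l|ccc}
 & x\text{ or }\neg x & y & \neg y\\\hline
\text{literal true under }z' & 1 & 1 & 0\\
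\text{literal false under }z' & -1 & 0 & -1
\end{array}
\]
The values in the first row, summed over the literals of $c$, give $t_c$, and each value in the second row is smaller than the one above it.
So the equation of $c$ holds if and only if $z'$ makes $c$ true.
Thus, all clause equations fail if and only if $\psi(z')$ is false.
\end{proof}

\paragraph{Agents.}
The agent set is $N=I\cup V$.
The set $I=\XX\cup\YY\cup\{s\}$ of \emph{issue agents} consists of the variables and a switch agent $s$.
The set $V$ of \emph{voters} consists of two agents $e^+$ and $e^-$ for each entry $e\in E$, and a \emph{judge} $j$.

An \emph{outcome} is a subset of $I$.
We identify it with its indicator vector $(z,\sigma)$, where $z\in\{0,1\}^{\XX\cup\YY}$ and $\sigma\in\{0,1\}$ is the coordinate of $s$.
The voters give outcomes the integer \emph{scores}
\begin{equation}\label{eq:scores}
f_{e^\pm}(z,\sigma)=\pm2\bigl(g_e(z)-t_e\sigma\bigr)-\sigma,
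\qquad
f_j(z,\sigma)=(n+1)\sigma-\sum_{y\in\YY}z_y.
\end{equation}
These are linear forms in $(z,\sigma)$, so $f_i(Z)=\sum_{a\in Z}f_i(\{a\})$ for all $i\in V$ and $Z\subseteq I$.
Since $|g_e(z)|\le3$ and $0\le t_e\le3$, all scores have absolute value at most $B=13n$.

\paragraph{Valuations.}
Issue agents value everybody at $0$, so they never affect a margin.
A voter $i$ values every other voter at $3B$ and every issue agent $a$ at $f_i(\{a\})$.
This defines the ASHG, in polynomial time.
With $K=3B(|V|-1)$, the utility of voter $i$ for a coalition $S\ni i$ is
\begin{equation}\label{eq:utility}
u_i(S)=K+f_i(S\cap I)-3B\,|V\setminus S|.
\end{equation}

Call a partition \emph{united} if one of its coalitions $S$ contains all voters, and call $S\cap I$ its outcome.
Every outcome $Z$ belongs to some united partition: form $V\cup Z$ and leave all other agents in singletons.

\begin{lemma}\label{lem:margins}
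Let $\pi$ be a united partition and $\pi'$ any partition.
\begin{enumerate}
\item[(a)] If $\pi'$ is not united, then $\phi(\pi,\pi')>0$.
\item[(b)] If $\pi$ has outcome $(z,0)$ with $z_\YY=\zero$, and $\pi'$ is united with outcome $(z',0)$, then $\phi(\pi,\pi')=0$ if $z'_\YY=\zero$, and $\phi(\pi,\pi')=1$ otherwise.
\item[(c)] If $\pi$ has outcome $(z,0)$, and $\pi'$ is united with outcome $(z',1)$, then $\phi(\pi,\pi')=2h(z'-z)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In $\pi'$, every voter is separated from some other voter.
By \eqref{eq:utility}, her utility is at most $K-2B$ in $\pi'$ and at least $K-B$ in $\pi$.

In the other two parts, both partitions are united, so by \eqref{eq:utility} the voters compare them by their scores.

(b) If $\sigma=0$, then $f_{e^+}=-f_{e^-}$.
Hence, the votes of $e^+$ and $e^-$ cancel for every $e\in E$.
The judge has score $0$ in $\pi$.
In $\pi'$, her score is $0$ if $z'_\YY=\zero$ and negative otherwise.

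(c) The judge has score at most $0$ in $\pi$ and at least $1$ in $\pi'$, so she contributes $-1$ to the margin.
For $e\in E$, let $d=g_e(z'-z)-t_e$.
From $\pi$ to $\pi'$, the scores of $e^+$ and $e^-$ change by $2d-1$ and $-2d-1$, respectively.
If $z'-z$ satisfies $e$, then $d=0$, both changes are negative, and the pair contributes $2$.
Otherwise, $d$ is a nonzero integer, one change is positive and the other negative, and the pair contributes $0$.
\end{proof}

\subsection{Satisfiability Implies Popular Partition}\label{sec:sat-pop}

Suppose that $\psi(\tau_\XX,\tau_\YY)$ is true for some $\tau_\XX$ and all $\tau_\YY$.
Let $z=(\one-\tau_\XX,\zero)$, and let $\pi^*$ be a united partition with outcome $(z,0)$.
Consider any partition $\pi$.
If $\pi$ is not united, or is united with an outcome $(z',0)$, then $\phi(\pi^*,\pi)\ge0$ by Lemma~\ref{lem:margins}(a) and~(b).
If $\pi$ is united with an outcome $(z',1)$, then $h(z'-z)\ge1$ by Lemma~\ref{lem:equations}, and so $\phi(\pi^*,\pi)\ge1$ by Lemma~\ref{lem:margins}(c).
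Hence, $\pi^*$ is popular.

\subsection{Popular Partition Implies Satisfiability}\label{sec:pop-sat}

Suppose that $\pi^*$ is popular.
It is united, since otherwise it would lose to the partition $\{N\}$ by Lemma~\ref{lem:margins}(a).
Let $(z,\sigma)$ be its outcome.
The zero vector satisfies the variable equations, so $h(\zero)\ge1$.
If we had $\sigma=1$, then Lemma~\ref{lem:margins}(c) would show that a united partition with outcome $(z,0)$ defeats $\pi^*$ by the margin $2h(\zero)-1>0$.
Hence, $\sigma=0$.
If we had $z_\YY\ne\zero$, then a united partition with outcome $(\zero,0)$ would defeat $\pi^*$ by Lemma~\ref{lem:margins}(b).
Hence, $z=(\one-\tau_\XX,\zero)$, where we define $\tau_\XX=\one-z_\XX$.
Now take any $\tau_\YY$, put $z'=(\tau_\XX,\tau_\YY)$, and let $\pi$ be a united partition with outcome $(z',1)$.
By popularity and Lemma~\ref{lem:margins}(c),
\[
0\le\phi(\pi^*,\pi)=2h(z'-z)-1.
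\]
Thus, $h(z'-z)\ne0$, and $\psi(\tau_\XX,\tau_\YY)$ is true by Lemma~\ref{lem:equations}.
So $(\XX,\YY,\psi)$ is a Yes-instance, and Theorem~\ref{thm:ashg} is proved.\qed

\section{Popularity in Nonnegative FHGs}\label{sec:fhg}

Sections~\ref{sec:sat-pop} and~\ref{sec:pop-sat} depend on the agents' preferences only through Lemma~\ref{lem:margins}.
To prove Theorem~\ref{thm:fhg}, it therefore suffices to give an FHG with nonnegative valuations for which that lemma holds.

\subsection{Setup of the Reduction}

Repeat a variable equation until the list $E$ has at least $B(2n+1)$ entries, and construct the ASHG of Section~\ref{sec:ashg-setup} from this list.
Repetition changes neither $B=13n$ nor $|I|=2n+1$, and it ensures that
\begin{equation}\label{eq:many}
|V|=2|E|+1>2B\,|I|.
\end{equation}
Now add $K$ to each voter's valuation of every other agent, and read the result as an FHG.
The issue agents still value everybody at $0$.
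All valuations are nonnegative, because they were at least $-B$ before the shift and $K\ge B$.
The game has $O(n^2+m)$ agents and polynomially bounded integer valuations, and it can be constructed in polynomial time.

\subsection{The Popularity Margins Are Preserved}

\begin{lemma}\label{lem:fhg}
All three statements of Lemma~\ref{lem:margins} hold in this FHG.
\end{lemma}

\begin{proof}
Let $u_i$ still denote the utility \eqref{eq:utility} in the ASHG.
In the FHG, the utility of voter $i$ for $S\ni i$ is
\[
\frac{u_i(S)+K(|S|-1)}{|S|}=K+\frac{u_i(S)-K}{|S|}.
\]
Subtracting $K$ and multiplying by $|N|$ does not change her preferences, so she ranks coalitions by
\begin{equation}\label{eq:rescaled}
r_i(S)=\frac{|N|}{|S|}\Bigl(f_i(S\cap I)-3B\,|V\setminus S|\Bigr).
\end{equation}
If $V\subseteq S$, then \eqref{eq:many} shows that this is close to her score:
\begin{equation}\label{eq:error}
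\bigl|r_i(S)-f_i(S\cap I)\bigr|
=\frac{|N|-|S|}{|S|}\,\bigl|f_i(S\cap I)\bigr|
\le\frac{|I|}{|V|}\,B<\frac12.
\end{equation}

(a) In $\pi'$, the bracket in \eqref{eq:rescaled} is at most $-2B$, and the factor $|N|/|S|$ is at least $1$.
So every voter has $r_i\le-2B$ in $\pi'$.
In $\pi$, she has $r_i>-B-\frac12>-2B$ by \eqref{eq:error}.

(b) In a united partition, \eqref{eq:rescaled} multiplies the scores of all voters by the same positive factor.
Hence, $r_{e^+}=-r_{e^-}$ holds in both $\pi$ and $\pi'$, and the votes of each pair cancel.
Moreover, $r_j$ has the same sign as $f_j$, which is $0$ in $\pi$.
So the judge votes as in the ASHG.

(c) We saw in the proof of Lemma~\ref{lem:margins}(c) that every voter's scores in $\pi$ and $\pi'$ are distinct integers.
By \eqref{eq:error}, her two values of $r_i$ are in the same strict order as her two scores.
So every voter votes as in the ASHG.
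\end{proof}

With Lemma~\ref{lem:fhg} in place of Lemma~\ref{lem:margins}, Sections~\ref{sec:sat-pop} and~\ref{sec:pop-sat} apply word for word.
The FHG thus has a popular partition if and only if $(\XX,\YY,\psi)$ is a Yes-instance, which proves Theorem~\ref{thm:fhg}.\qed

\section{Conclusion}

We obtained both theorems of \citet{BG25} from one construction.
The proof shows that the difficulty of popularity is already present when a fixed group votes on whom to admit.
Indeed, our ASHG has a popular partition exactly if some outcome is undefeated when the voters vote by the scores \eqref{eq:scores}.
So it is also $\Sigma_2^p$-complete to decide whether a weak Condorcet winner exists when voters have additive utilities over binary issues.

Our games have asymmetric valuations and contain agents who are indifferent among all partitions.
Theorems~\ref{thm:ashg} and~\ref{thm:fhg} allow both features, but the argument does not cover symmetric games.
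It would be interesting to know whether an equally short reduction exists for them.

\end{document}
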